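\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}

\title[Centered flows and sharp Poincar\'e inequalities]{Centered Flows and Sharp Vector-Valued Poincar\'e Inequalities on Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal dimension-free constants in the Banach-valued $L^1$-Poincar\'e inequalities of Fu and Gao on arbitrary product spaces, Hamming graphs, powers of isotropic manifolds, and Gauss space. On arbitrary product spaces the result is an $L^1$ Efron--Stein inequality with optimal constant $2\sqrt2\max_{0\le u\le\pi/2}u\cos u\approx1.587$. As consequences, we improve the known constants for real functions of independent variables, for Poisson functionals, and for qubit observables.

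For every finite group we identify the optimal constant with the value of a transport problem for centered flows. The upper bounds use flows that are in general cheaper than the heat flow. The matching examples are functions of empirical measures with values in $\ell_\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
We consider inequalities of the form
\begin{equation}\label{eq:main}
\E\|f-\E f\|_{\cX}\le K\,\E\,\pi_2(\nabla f),
\end{equation}
where $f$ is a function of $n$ independent variables with values in a real Banach space $\cX$. The gradient $\nabla f(x)$ is an operator from a Hilbert space of directions into $\cX$, and $\pi_2$ is the $2$-summing norm. For real functions this norm is the Euclidean length of the gradient. For Hilbert-valued functions it is the Hilbert--Schmidt norm, and for trace-class functions it is dominated by the column norm. Thus \eqref{eq:main} contains both scalar and noncommutative $L^1$-Poincar\'e inequalities.

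On Gauss space, \eqref{eq:main} with $K=\pi/2$ follows from the inequality of Maurey and Pisier~\cite{Pisier}. On the discrete cube, the scalar case with the same constant is due to Ben Efraim and Lust-Piquard~\cite{BELP}, and the Banach-valued case follows from the work of Ivanisvili, van Handel, and Volberg~\cite{IVV}. The optimal scalar constant on the cube is $\sqrt{\pi/2}$, by Han and Wang~\cite{HW} and Tomar (see~\cite[Section~1]{FG}).

Fu and Gao~\cite{FG} proved \eqref{eq:main}, with $K$ independent of $n$ and $\cX$, on powers of finite graphs, finite groups, and compact manifolds. They expressed an admissible constant through the heat kernel and evaluated or estimated it in several basic examples. To our knowledge, the optimal constants were not known. We solve this problem for the spaces below. Throughout, \emph{optimal} means least among the constants valid for all $n$ and all $\cX$.

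\medskip
\noindent\textbf{Product spaces and Hamming graphs.}
Let $(\Omega,\mu)=\prod_{i=1}^n(\Omega_i,\mu_i)$ be a product of standard Borel probability spaces. Write $x^{i\to y}$ for $x$ with its $i$-th coordinate replaced by $y$. For $f\in L^2(\mu;\cX)$, the \emph{Efron--Stein gradient} is the operator
\begin{equation}\label{eq:gradient}
\nabla f(x)h=\frac1{\sqrt2}\sum_{i=1}^n\int\bigl(f(x^{i\to y})-f(x)\bigr)h_i(y)\dd\mu_i(y),
\qquad h\in\bigoplus_{i=1}^nL^2(\mu_i).
\end{equation}
For real $f$ we have $\pi_2(\nabla f)^2=\Gamma f$, where
\[
\Gamma f(x)=\frac12\sum_{i=1}^n\int\bigl(f(x^{i\to y})-f(x)\bigr)^2\dd\mu_i(y)
\]
is the quantity in the Efron--Stein inequality $\operatorname{Var}f\le\E\Gamma f$; see~\cite{ES,Steele}.

If every $\mu_i$ is uniform on $N$ points, \eqref{eq:gradient} is the edge gradient of a Hamming graph. In this case \cite[Example~2.7]{FG} gives the constant
\[
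\sqrt{\frac{2N}{N-1}}\arctan\sqrt{N-1},
\]
which increases from $\pi/2$ to $\pi/\sqrt2\approx2.221$. It turns out to be optimal only for $N=2$. For $2\le N\le\infty$, put $b=1-1/N$, $c=1-2/N$, and
\begin{equation}\label{eq:KN}
K_N=\sup_{0<\theta<1}\Lambda_N(\theta),\qquad
\Lambda_N(\theta)=2\sqrt{2b\theta}\,\arcsin\sqrt{\frac{b(1-\theta)}{1-\theta+c^2\theta}}.
\end{equation}

\begin{theorem}[Product spaces, Corollary~\ref{cor:product}]\label{thm:product}
For the Efron--Stein gradient, the optimal constant in \eqref{eq:main} on the Hamming graphs $\{1,\dots,N\}^n$ is $K_N$. The optimal constant over all product spaces is
\[
K_\infty=2\sqrt2\max_{0\le u\le\pi/2}u\cos u\approx1.587.
\]
\end{theorem}

In particular,
\[
K_2=\frac\pi2\approx1.571,\qquad
K_4=\max_{0\le u\le\sqrt3}\sqrt{6-2u^2}\,\arctan u\approx1.578.
\]
We also treat the averaging gradient, whose components are $f-\E_if$, where $\E_i$ integrates out the $i$-th variable. Here we show that the constant $2\arctan\sqrt{N-1}$ of Fu and Gao is optimal.

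\medskip
\noindent\textbf{Finite groups.}
On a finite group with an arbitrary invariant gradient, the optimal constant has a variational description. A centered flow is a curve of probability measures $\rho_t$ driven by velocities $v_t$ of mean zero. Its covariance is the matrix $\Sigma=\int_0^1\rho_t(v_t\otimes v_t)\dd t$; see Definition~\ref{def:flow}.

\begin{theorem}[Finite groups, Theorem~\ref{thm:duality}]
On the powers of a finite group, the optimal constant in \eqref{eq:main} is
\[
\lim_{\varepsilon\downarrow0}\ \inf\|\Sigma\|_{\mathrm{op}}^{1/2}.
\]
The infimum is over centered flows that start with mass at least $1-\varepsilon$ at the identity and end at the uniform measure.
\end{theorem}

\medskip
\noindent\textbf{Manifolds and Gauss space.}
Call a closed connected Riemannian manifold \emph{isotropic} if its isometry group is transitive and each point stabilizer acts irreducibly on the tangent space. We use normalized volume, $C^1$ functions, and the usual differential. Fu and Gao obtained a constant below $1.918$ for powers of $\R/2\pi\mathbb Z$, and at most $\pi/(2\sqrt2)\approx1.111$ for powers of $\mathrm{SU}(2)=S^3$; see~\cite[Examples~2.8 and~2.9]{FG}.

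\begin{theorem}[Continuous spaces, Corollary~\ref{cor:continuous}]\label{thm:continuous}
On the powers of an isotropic manifold $M$ of dimension $m$, the optimal constant in \eqref{eq:main} is
\[
K_M=\Bigl(\frac1m\E\,d(X,X')^2\Bigr)^{1/2},
\]
where $X,X'$ are independent uniform points of $M$. On Gauss space it is $\pi/2$.
\end{theorem}

This gives $\pi/\sqrt3\approx1.814$ for tori and $(\pi^2/9-1/6)^{1/2}\approx0.964$ for $\mathrm{SU}(2)$.

\medskip
\noindent\textbf{Real functions and qubits.}
Theorem~\ref{thm:product} also improves the known bounds for particular targets. For real functions of independent variables it gives
\[
\E|f-\E f|\le K_\infty\,\E\sqrt{\Gamma f}.
\]
By comparison, symmetrization and the sharp cube inequality give $\sqrt\pi\approx1.772$. Corollary~\ref{cor:real} gives the same bound on Poisson space. This lowers the constant $\sqrt\pi$ in the gradient inequality that follows from \cite[Theorem~1.2]{HW}, where $\sqrt\pi$ is shown to be sharp for the smaller Beckmann boundary.

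For observables on $n$ qubits, Corollary~\ref{cor:quantum} gives
\[
\|A-\tau(A)I\|_1\le K_4\,\|\Gamma(A)^{1/2}\|_1,
\]
where $\Gamma$ is the carr\'e du champ of the depolarizing semigroup. As recorded in \cite[Section~1]{FG}, the earlier constants are $\sqrt2\pi$, due to Rouz\'e, Wirth, and Zhang~\cite{RWZ}, then $\sqrt{2/3}\,\pi$, due to Chang and Li, and $2\sqrt2\pi/(3\sqrt3)\approx1.710$, due to Fu and Gao.

Our sharpness results require the target to vary. We do not determine the best constant for real functions alone, or for qubit observables alone. The cube shows that both are at least $\sqrt{\pi/2}$.

\subsection{Proof strategies}
As in \cite{IVV,FG}, we write $\E f-f$ as a time integral of conditional expectations of $\nabla f(Z_s)\xi_s$. Here $Z_s$ has the equilibrium law, and the coordinates of the random direction $\xi_s$ are independent and centered given $Z_s$. We gain on the heat kernel estimate in two ways.

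First, the representation is not unique. For the Efron--Stein gradient we find two weights with the same effect. One moves along the mean of the differences in each coordinate, and the other moves orthogonally to it. Any time-dependent convex combination of them is admissible.

Second, Pietsch's theorem dominates $\nabla f(z)$ by a quadratic form $Q$ that does not depend on time. We therefore maximize over $Q$ after integrating. Han and Wang~\cite{HW} use this order of operations, with a vector in place of $Q$, for the scalar inequality on the cube. In our setting only the proportion $\theta$ of the trace of $Q$ carried by the first family of directions matters. Choosing the combination against the worst $\theta$ is a saddle point problem with value \eqref{eq:KN}.

The lower bounds refine the Fr\'echet embedding $x\mapsto(d(x,z))_z$, which is used for this purpose in \cite[Proposition~2.6]{FG}. We replace the distance by a function $\Phi$ of the empirical distribution of $z^{-1}x$. As $n\to\infty$, the bound on the summing norm becomes an eikonal inequality for $\Phi$. This inequality is dual to a dynamic transport problem of the kind introduced by Benamou and Brenier~\cite{BB} and, on finite sets, by Maas~\cite{Maas}. Our problem has in addition a centering constraint and an optimization over the metric.

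\subsection{Organization of the paper}
Section~\ref{sec:flows} contains the general lower bound and the variational formula. Section~\ref{sec:weights} constructs the two weights on product spaces and finds their best combination. Section~\ref{sec:poincare} evaluates the optimal constants and derives the scalar and quantum inequalities.

\section{Centered flows}\label{sec:flows}

\subsection{Summing norms}
For an operator $T$ from a Hilbert space $\mathcal H$ into $\cX$, set
\[
\pi_2(T)^2=\sup\Bigl\{\sum_k\|Th_k\|^2:\ \sum_kh_k\otimes h_k\le I\Bigr\},
\]
the supremum being over finite families. This is a norm, and it does not increase when $T$ is restricted to a subspace. If $\mathcal H$ is finite-dimensional, Pietsch's domination theorem \cite[Chapter~2]{DJT} reads
\begin{equation}\label{eq:pietsch}
\pi_2(T)^2=\min\bigl\{\tr Q:\ Q\ge0,\ \|Th\|^2\le\langle Qh,h\rangle\text{ for all }h\bigr\}.
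\end{equation}

\begin{lemma}\label{lem:fixed}
Let $(\xi_t)$ be a measurable family of random vectors in a finite-dimensional space $\mathcal H$, with $\E[\xi_t\otimes\xi_t]\le M_t$. Then
\[
\int\E\|T\xi_t\|\dd t\le\pi_2(T)\sup_{Q\ge0,\ \tr Q=1}\int\sqrt{\tr(QM_t)}\dd t.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pietsch}, there is $Q\ge0$ of trace one with $\|Th\|^2\le\pi_2(T)^2\langle Qh,h\rangle$. Cauchy--Schwarz gives $\E\|T\xi_t\|\le\pi_2(T)\sqrt{\tr(QM_t)}$ for every $t$.
\end{proof}

\subsection{Test functions on finite groups}
Let $G$ be a finite group with identity $e$ and uniform measure $\mu$. A \emph{gradient} on $G$ is a family $D=(D_1,\dots,D_m)$ of operators
\[
D_jh(x)=\sum_{g\in G}a_j(g)h(xg),\qquad a_j(g)\in\R,\qquad \sum_{g\in G}a_j(g)=0,
\]
such that $Dh=0$ only for constant $h$. Note that $\mu(Dh)=0$ for every $h$. Let $D_{ij}$ denote $D_j$ acting on the $i$-th variable of $G^n$. For $f:G^n\to\cX$, define
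\[
\nabla f(x)w=\sum_{i,j}w_{ij}D_{ij}f(x),\qquad w=(w_1,\dots,w_n)\in(\R^m)^n.
\]
Let $K(G,D)\in[0,\infty]$ be the optimal constant in \eqref{eq:main} for this gradient.

Write $\mathcal P$ for the simplex of probability measures on $G$. A function on $\mathcal P$ is called smooth if it is smooth near $\mathcal P$ in its affine hull. Its differential $\Phi'(\rho)$ is a function on $G$, defined up to a constant. For a positive definite $m\times m$ matrix $Q$, put
\[
H_Q(\rho,h)=\min_{a\in\R^m}\rho\bigl(|Q^{-1/2}(Dh-a)|^2\bigr).
\]
The minimum is attained at $a=\rho(Dh)$.

\begin{proposition}[Empirical test functions]\label{prop:test}
Let $Q>0$ have trace one. If $\Phi$ is smooth and $H_Q(\rho,\Phi'(\rho))\le1$ on $\mathcal P$, then
\[
K(G,D)\ge|\Phi(\delta_e)-\Phi(\mu)|.
\]
\end{proposition}

\begin{proof}
For $y\in G^n$, let $\rho_y=\frac1n\sum_i\delta_{y_i}$. Define
\[
f:G^n\to\ell_\infty(G^n),\qquad f(x)_z=\Phi(\rho_{z^{-1}x}).
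\]
All coordinates of $\E f$ are equal, and they tend to $\Phi(\mu)$ by the law of large numbers. Since $f(x)_x=\Phi(\delta_e)$,
\[
\E\|f-\E f\|_\infty\ge|\Phi(\delta_e)-\Phi(\mu)|-o(1).
\]

Fix $x$. For each $z$, write $y=z^{-1}x$, $h=\Phi'(\rho_y)$, and $a=\rho_y(Dh)$. Taylor's formula gives $D_{ij}f(x)_z=n^{-1}D_jh(y_i)+O(n^{-2})$, uniformly in $x,z,i,j$. Hence
\[
(\nabla f(x)w)_z=\frac1n\sum_i\langle Dh(y_i)-a,w_i\rangle
+\frac1n\Bigl\langle a,\sum_iw_i\Bigr\rangle+O(n^{-3/2}|w|).
\]
This splits $\nabla f(x)$ into three linear operators $T_1,T_2,T_3$. By Cauchy--Schwarz and the hypothesis on $\Phi$,
\[
\|T_1w\|_\infty^2\le\frac1n\sum_i\langle Qw_i,w_i\rangle,
\]
so $\pi_2(T_1)\le1$ by \eqref{eq:pietsch}. With $C$ independent of $n$, we also have
\[
\|T_2w\|_\infty^2\le Cn^{-2}\Bigl|\sum_iw_i\Bigr|^2,\qquad
\|T_3w\|_\infty^2\le Cn^{-3}|w|^2.
\]
These two forms have traces $Cm/n$ and $Cm/n^2$. Therefore $\pi_2(\nabla f(x))\le1+O(n^{-1/2})$, and we let $n\to\infty$.
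\end{proof}

\subsection{Duality}

\begin{definition}[Centered flows]\label{def:flow}
A \emph{centered flow} consists of a smooth curve $(\rho_t)_{0\le t\le1}$ in the interior of $\mathcal P$ and a smooth family of maps $v_t:G\to\R^m$ such that
\[
\rho_t(v_t)=0,\qquad
\frac{\mathrm d}{\mathrm dt}\rho_t(h)=\rho_t(\langle v_t,Dh\rangle)\quad\text{for all }h:G\to\R.
\]
Its \emph{covariance} is $\Sigma=\int_0^1\rho_t(v_t\otimes v_t)\dd t$. For $0<\varepsilon<1$, let $\mathcal F_\varepsilon$ be the set of centered flows with $\rho_0(e)\ge1-\varepsilon$ and $\rho_1=\mu$.
\end{definition}

Such flows exist. Indeed, let $Q>0$ and let $\rho$ be an interior point. If $H_Q(\rho,h)=0$, then $Dh$ is constant, hence zero, so $h$ is constant. Thus $H_Q$ is the dual form of a smooth Riemannian metric on the interior of $\mathcal P$. Given a smooth curve $\rho_t$, let $h_t$ be the covector dual to $\dot\rho_t$, and set
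\begin{equation}\label{eq:velocity}
v_t=Q^{-1}\bigl(Dh_t-\rho_t(Dh_t)\bigr).
\end{equation}
Then $(\rho_t,v_t)$ is a centered flow, and $\tr(Q\Sigma)=\int_0^1H_Q(\rho_t,h_t)\dd t$ is the Riemannian energy of the curve.

\begin{theorem}[Variational formula]\label{thm:duality}
For every finite group $G$ and every gradient $D$,
\[
K(G,D)=\lim_{\varepsilon\downarrow0}k_\varepsilon,\qquad
k_\varepsilon=\inf_{\mathcal F_\varepsilon}\|\Sigma\|_{\mathrm{op}}^{1/2}.
\]
\end{theorem}

\begin{proof}
The limit exists in $[0,\infty]$ by monotonicity.

\textbf{Step 1.} Take a flow in $\mathcal F_\varepsilon$ and $f:G^n\to\cX$. Let $Y_t$ have law $\rho_t^{\otimes n}$, and put $\xi_t=(v_t(Y_{t,i}))_{i=1}^n$. Since $D$ commutes with left translations,
\[
\frac{\mathrm d}{\mathrm dt}\E f(xY_t)=\E\bigl[\nabla f(xY_t)\xi_t\bigr].
\]
The coordinates of $\xi_t$ are independent and centered. Its second moment operator $M_t$ is therefore block diagonal with blocks $\rho_t(v_t\otimes v_t)$. For every $Q\ge0$ of trace one on $(\R^m)^n$,
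\[
\int_0^1\sqrt{\tr(QM_t)}\dd t\le\Bigl(\int_0^1\tr(QM_t)\dd t\Bigr)^{1/2}\le\|\Sigma\|_{\mathrm{op}}^{1/2}.
\]
If $X$ is uniform and independent of $Y_t$, then $XY_t$ is uniform and independent of $\xi_t$. Moreover, $Y_0$ differs from the identity with probability at most $n\varepsilon$. Integrating in $t$ and applying Lemma~\ref{lem:fixed} at each point of $G^n$ gives
\[
\E\|f-\E f\|\le\|\Sigma\|_{\mathrm{op}}^{1/2}\,\E\pi_2(\nabla f)+2n\varepsilon\max\|f\|.
\]
Take the infimum over flows and let $\varepsilon\downarrow0$. This proves $K(G,D)\le\lim k_\varepsilon$.

\textbf{Step 2.} Fix $\varepsilon$. The set $\mathcal F_\varepsilon$ is convex in the variables $(\rho,\rho v)$, and the map $(r,j)\mapsto j\otimes j/r$ is convex for the matrix order. Consequently, the symmetric matrices that dominate the covariance of some flow in $\mathcal F_\varepsilon$ form a convex set. This set misses the open convex set $\{S:S<k_\varepsilon^2I\}$.

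A separating functional $S\mapsto\tr(Q_0S)$ that is bounded above on the latter set has $Q_0\ge0$. Normalize it so that $\tr Q_0=1$. Then $\tr(Q_0\Sigma)\ge k_\varepsilon^2$ on $\mathcal F_\varepsilon$. The matrix $Q=(1-\varepsilon)Q_0+\varepsilon I/m$ is positive definite, has trace one, and satisfies
\[
\tr(Q\Sigma)\ge(1-\varepsilon)k_\varepsilon^2\qquad\text{on }\mathcal F_\varepsilon.
\]

Let $\Psi(\rho)$ be the distance from $\rho$ to $\mu$ in the Riemannian metric dual to $H_Q$. It is locally Lipschitz in the interior of $\mathcal P$, and $H_Q(\rho,\Psi'(\rho))\le1$ almost everywhere. Squared distance is the infimum of energy, so \eqref{eq:velocity} shows that
\[
\Psi(\rho)\ge\sqrt{1-\varepsilon}\,k_\varepsilon\qquad\text{whenever }\rho(e)\ge1-\varepsilon.
\]

\textbf{Step 3.} Let $\nu$ be a random point of $\mathcal P$ with a smooth density supported in a small neighborhood of $\mu$. Define
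\[
\Phi(\rho)=\E\,\Psi\bigl((1-\varepsilon)\rho+\varepsilon\nu\bigr).
\]
This function is smooth on all of $\mathcal P$, and $\Phi(\delta_e)\ge\sqrt{1-\varepsilon}\,k_\varepsilon$. If the neighborhood is small enough, then $\Phi(\mu)\le\varepsilon$. The definition of $H_Q$ as a minimum gives
\[
(1-\varepsilon)H_Q(\rho,h)\le H_Q\bigl((1-\varepsilon)\rho+\varepsilon\nu,h\bigr).
\]
Since $\Phi'(\rho)=(1-\varepsilon)\E\Psi'((1-\varepsilon)\rho+\varepsilon\nu)$ and $H_Q$ is convex and quadratic in $h$, it follows that $H_Q(\rho,\Phi'(\rho))\le1-\varepsilon$. Proposition~\ref{prop:test} yields
\[
K(G,D)\ge\sqrt{1-\varepsilon}\,k_\varepsilon-\varepsilon.
\]
Letting $\varepsilon\downarrow0$ finishes the proof.
\end{proof}

\section{Resampling weights}\label{sec:weights}

We now construct explicit weights for the Efron--Stein gradient. The construction does not need a group structure, and we carry it out in two cases at once.
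\begin{enumerate}
\item[(I)] The $\Omega_i$ are finite, and the $\mu_i$ are arbitrary measures of full support. We set $N=\infty$ and $b=1$.
\item[(II)] Each $\mu_i$ is uniform on $N$ points, and $b=1-1/N$.
\end{enumerate}
In both cases $c=2b-1$. We write $\partial_if=f-\E_if$ and, for $0<s<b$,
\[
p(s)=\frac{2b}{s(1-s)},\qquad r(s)=\frac{2b}{c^2s}\quad(N\ge3).
\]

\subsection{Two weights}
Let $X$ have law $\mu$, and let $B_1,\dots,B_n$ be independent $\operatorname{Ber}(s)$ variables, independent of $X$. Put $Z_i=X_i$ if $B_i=0$. If $B_i=1$, draw $Z_i$ afresh from $\mu_i$ in case (I), and uniformly from $\Omega_i\setminus\{X_i\}$ in case (II). The triples $(X,Z,B)$ and $(Z,X,B)$ have the same law. We have $Z=X$ at $s=0$, while $Z$ is independent of $X$ at $s=b$.

Given $Z=z$, define $u_i\in L^2(\mu_i)$ to be the constant $1$ in case (I), and the indicator of $\Omega_i\setminus\{z_i\}$ in case (II). Thus $\|u_i\|^2=b$. For $y$ in the support of $u_i$, put
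\[
k_{i,y}=\frac{\mathbf1_{\{y\}}}{\mu_i(y)}-\frac{u_i}b.
\]
Let $P_z$ be the orthogonal projection of $\bigoplus_iL^2(\mu_i)$ onto the span of $u_1,\dots,u_n$, each placed in its own summand. It does not depend on $s$. Define random vectors $\alpha$ and $\beta$ by
\[
\alpha_i=-\sqrt2\,\frac{B_i-s}{s(1-s)}\,u_i,\qquad
\beta_i=-\sqrt2\,\frac{b}{cs}\,B_i\,k_{i,X_i}.
\]
Here $\beta_i=0$ if $B_i=0$. All statements about $\beta$ assume $N\ge3$.

\begin{proposition}[Resampling weights]\label{prop:weights}
For $f:\Omega\to\cX$ and $0<s<b$,
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm ds}\E[f(Z)\mid X]=\E[\nabla f(Z)\alpha\mid X]=\E[\nabla f(Z)\beta\mid X].
\end{equation}
Conditionally on $Z=z$,
\begin{equation}\label{eq:covariances}
\E[\alpha\otimes\alpha]=p(s)P_z,\qquad
\E[\beta\otimes\beta]\le r(s)(I-P_z),\qquad
\E[\alpha\otimes\beta]=0.
\end{equation}
\end{proposition}

\begin{proof}
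From \eqref{eq:gradient},
\begin{equation}\label{eq:action}
\sqrt2\,\nabla f(z)u_i=-\partial_if(z),\qquad
\sqrt2\,\nabla f(z)k_{i,y}=\partial_if(z^{i\to y})+\frac{1-b}b\,\partial_if(z).
\end{equation}
Fix $i$, and let $\E'$ denote expectation given $X$ and $(Z_j)_{j\ne i}$. Put $g=\partial_if(Z^{i\to X_i})$. Since $\E_i\partial_if=0$, in both cases
\[
\E'[\partial_if(Z)\mid B_i=0]=g,\qquad
\E'[\partial_if(Z)\mid B_i=1]=-\frac{1-b}b\,g.
\]
By the product rule, the derivative in \eqref{eq:derivative} is the sum over $i$ of the conditional expectations, given $X$, of
\[
\E'[f(Z)\mid B_i=1]-\E'[f(Z)\mid B_i=0]=-\frac gb.
\]
On the other hand, \eqref{eq:action} and $c=2b-1$ give
\begin{align*}
\E'[\nabla f(Z)\alpha_i]&=\E'\Bigl[\frac{B_i-s}{s(1-s)}\,\partial_if(Z)\Bigr]=-\frac gb,\\
\E'[\nabla f(Z)\beta_i]&=-\frac bc\Bigl(1-\frac{(1-b)^2}{b^2}\Bigr)g=-\frac gb.
\end{align*}
This proves \eqref{eq:derivative}.

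Now condition on $Z=z$. The pairs $(B_i,X_i)$ are independent, and $B_i$ has law $\operatorname{Ber}(s)$. Given $B_i=1$, the variable $X_i$ has law $\nu_i=b^{-1}u_i\mu_i$. For $h\in L^2(\mu_i)$ we have $\langle k_{i,y},h\rangle=h(y)-\nu_i(h)$. Hence $k_{i,y}$ is centered under $\nu_i$, and
\[
\int\langle k_{i,y},h\rangle^2\dd\nu_i(y)\le\frac1b\,\|h-\nu_i(h)u_i\|^2.
\]
Here $\nu_i(h)u_i$ is the orthogonal projection of $h$ onto $u_i$. It follows that $\alpha_i$ and $\beta_i$ are centered and uncorrelated, and that they satisfy the $i$-th block of \eqref{eq:covariances}. The off-diagonal blocks vanish by independence.
\end{proof}

\subsection{The optimal combination}
For $N\ge3$ and $0<\theta<1$, set
\begin{equation}\label{eq:w}
w_\theta(s)=\frac1{\theta p(s)}+\frac1{(1-\theta)r(s)}
=\frac s{2b}\Bigl(\frac{1-s}\theta+\frac{c^2}{1-\theta}\Bigr).
\end{equation}
Thus $w_\theta(s)=s(A-s)/(2b\theta)$ with $A=1+c^2\theta/(1-\theta)$, and
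\begin{equation}\label{eq:integral}
\int_0^b\frac{\mathrm ds}{\sqrt{w_\theta(s)}}=2\sqrt{2b\theta}\,\arcsin\sqrt{\frac bA}=\Lambda_N(\theta).
\end{equation}

\begin{lemma}[Saddle point]\label{lem:saddle}
Let $3\le N\le\infty$. There is a continuous function $\lambda:(0,b)\to[0,1]$ such that, for every $0\le\theta\le1$,
\[
J(\theta):=\int_0^b\sqrt{\theta\lambda(s)^2p(s)+(1-\theta)(1-\lambda(s))^2r(s)}\dd s\le K_N.
\]
\end{lemma}

\begin{proof}
The function $\Lambda_N$ is smooth and positive on $(0,1)$. Since $c>0$, it tends to zero at both endpoints. It therefore has an interior maximizer $\theta_*$, and $\Lambda_N'(\theta_*)=0$. For $0<\theta<1$,
\[
\min_{\lambda\in\R}\bigl(\theta\lambda^2p+(1-\theta)(1-\lambda)^2r\bigr)=\frac1{w_\theta},
\]
with minimizer $1/(\theta pw_\theta)\in[0,1]$. Let $\lambda(s)$ be this minimizer for $\theta=\theta_*$. By \eqref{eq:integral}, we have $J\ge\Lambda_N$ on $(0,1)$, with equality at $\theta_*$.

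The function $J$ is concave on $[0,1]$. It is differentiable on $(0,1)$, because the $\theta$-derivative of its integrand is locally dominated by a multiple of the integrable function $\sqrt p+\sqrt r$. As $J-\Lambda_N$ has a minimum at $\theta_*$, we get $J'(\theta_*)=\Lambda_N'(\theta_*)=0$. Concavity now gives $J\le J(\theta_*)=K_N$.
\end{proof}

\section{Sharp Poincar\'e inequalities}\label{sec:poincare}

We first evaluate the optimal constants, proving in each case the upper bound and then its sharpness. We then specialize the target space.

\begin{corollary}[Product spaces and Hamming graphs]\label{cor:product}
For the Efron--Stein gradient, the optimal constant is $K_N$ on $\{1,\dots,N\}^n$ and $K_\infty$ over all product spaces. For the averaging gradient $w\mapsto\sum_iw_i\partial_if$ on $\R^n$, the corresponding constants are $2\arctan\sqrt{N-1}$ and $\pi$.
\end{corollary}

\begin{proof}
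\textbf{Step 1.} Consider case (I), or case (II) with $N\ge3$. Take $\lambda$ from Lemma~\ref{lem:saddle} and put $\xi=\lambda(s)\alpha+(1-\lambda(s))\beta$. Integrating \eqref{eq:derivative} gives
\[
\E\|f-\E f\|\le\sum_{z\in\Omega}\mu(z)\int_0^b\E\bigl[\|\nabla f(z)\xi\|\bigm|Z=z\bigr]\dd s.
\]
By \eqref{eq:covariances}, the conditional second moment operator of $\xi$ is at most
\[
M_s=\lambda(s)^2p(s)P_z+(1-\lambda(s))^2r(s)(I-P_z).
\]
If $Q\ge0$ has trace one, then
\[
\int_0^b\sqrt{\tr(QM_s)}\dd s=J\bigl(\tr(QP_z)\bigr)\le K_N.
\]
Lemma~\ref{lem:fixed} proves \eqref{eq:main} with $K=K_N$.

For the averaging gradient and any $N\ge2$, use $\alpha$ alone. By \eqref{eq:action},
\[
\nabla f(z)\alpha=\sum_i\frac{B_i-s}{s(1-s)}\,\partial_if(z).
\]
The same argument gives the constant $\int_0^b(s(1-s))^{-1/2}\dd s=2\arcsin\sqrt b$. This equals $2\arctan\sqrt{N-1}$ in case (II) and $\pi$ in case (I). When $N=2$, the two gradients have the same summing norm, so this also gives the upper bound $K_2=\pi/2$.

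\textbf{Step 2.} For general factors, choose increasing finite partitions that generate the $\sigma$-algebra of each $\Omega_i$, and discard null cells. Let $\mathcal G_k$ be the product $\sigma$-algebra at stage $k$, and regard $f_k=\E[f\mid\mathcal G_k]$ as a function on a finite product space. If each $h_i$ is constant on the cells of the $k$-th partition, then
\[
\nabla f_k\,h=\E[\nabla f\,h\mid\mathcal G_k].
\]
The function $\pi_2(\nabla f)$ is measurable, since separability reduces its definition to a countable supremum. Jensen's inequality gives $\E\pi_2(\nabla f_k)\le\E\pi_2(\nabla f)$. Since $f_k\to f$ in $L^1(\mu;\cX)$, the bound of case (I) passes to $f$. The averaging gradient is treated in the same way, using $\partial_if_k=\E[\partial_if\mid\mathcal G_k]$.

\textbf{Step 3.} For the lower bound let $3\le N<\infty$, and identify the alphabet with $G=\mathbb Z_N$. In the orthonormal basis $(\sqrt N\mathbf1_{\{y\}})_y$, and after removing the null direction $y=x_i$, the Efron--Stein gradient corresponds to
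\[
D_gh(y)=\frac{h(y+g)-h(y)}{\sqrt{2N}},\qquad g\in G\setminus\{0\}.
\]
Let $P$ be the projection of $\R^{N-1}$ onto the constant vectors. For $0<\theta<1$, take the matrix of trace one
\[
Q=\theta P+\frac{1-\theta}{N-2}(I-P).
\]

Let $\rho\in\mathcal P$, $s=1-\rho(0)$, and $h=\mathbf1_{\{0\}}$. The vector $\sqrt{2N}\,Dh(y)$ equals $-(1,\dots,1)$ at $y=0$, and is a standard basis vector at every other point. So the component of $Dh$ along the unit constant vector takes two values, whose difference is $(2b)^{-1/2}$. Its variance under $\rho$ is $s(1-s)/(2b)$. For the orthogonal component,
\[
\rho\bigl(|(I-P)Dh|^2\bigr)=\frac{s(N-2)}{2N(N-1)}=\frac{sc^2}{2b(N-2)}.
\]
Consequently $H_Q(\rho,h)\le w_\theta(s)$, where $w_\theta$ now denotes the polynomial in \eqref{eq:w} on $[0,1]$. For $\varepsilon>0$, the smooth function
\[
\Phi(\rho)=\int_0^{1-\rho(0)}\frac{\mathrm ds}{\sqrt{w_\theta(s)+\varepsilon}}
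\]
therefore satisfies the hypothesis of Proposition~\ref{prop:test}. Letting $\varepsilon\downarrow0$ and using \eqref{eq:integral} gives the lower bound $\Lambda_N(\theta)$ for every $\theta$, hence $K_N$.

For the averaging gradient and any finite $N\ge2$, we have $m=1$, $Dh=h-\mu(h)$, and $H_1(\rho,\mathbf1_{\{0\}})=s(1-s)$. Replacing $w_\theta(s)$ by $s(1-s)$ gives the lower bound $2\arcsin\sqrt b$. This also settles the Efron--Stein gradient for $N=2$.

Finally, $\Lambda_N(\theta)\to\Lambda_\infty(\theta)$ for each $\theta$, and $2\arctan\sqrt{N-1}\to\pi$. Hence the bounds over all product spaces are sharp. Substituting $\theta=\cos^2u$ gives $\Lambda_\infty(\theta)=2\sqrt2\,u\cos u$.
\end{proof}

\begin{corollary}[Continuous spaces]\label{cor:continuous}
The optimal constant is $K_M$ on the powers of an isotropic manifold $M$, and $\pi/2$ on Gauss space.
\end{corollary}

\begin{proof}
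Two independent uniform points of $M$ are almost surely joined by a unique minimizing geodesic $\gamma:[0,1]\to M$. The law of $(\gamma(t),\dot\gamma(t))$ is invariant under isometries. Hence $\gamma(t)$ is uniform, and the conditional law of $\dot\gamma(t)$ is invariant under the stabilizer of $\gamma(t)$. By irreducibility, or by reflection when $M$ is a circle, this law is centered and has scalar covariance. Since $|\dot\gamma|=d(\gamma(0),\gamma(1))$, the covariance is $K_M^2I$.

On $M^n$, take independent geodesics in the factors. The conditional covariance of the product velocity is again $K_M^2I$. Jensen's inequality and Lemma~\ref{lem:fixed} give
\[
\E\|f-\E f\|\le\int_0^1\E\|\nabla f(\gamma(t))\dot\gamma(t)\|\dd t\le K_M\,\E\pi_2(\nabla f).
\]

For sharpness, let $d_n$ be the Riemannian distance on $M^n$, and let $\mathcal Z$ be a finite $1$-net. Averaging $d_n(\cdot,z)$ over isometries near the identity gives a smooth $1$-Lipschitz function $f_z$ within uniform distance $1$ of it. The map $f=(f_z)_{z\in\mathcal Z}$ into $\ell_\infty(\mathcal Z)$ satisfies $\pi_2(\nabla f)\le\sqrt{nm}$ by \eqref{eq:pietsch}. Choosing $z$ within distance $1$ of $x$ shows that
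\[
\|f(x)-\E f\|_\infty\ge\E d_n(X,X')-3,
\]
where $X,X'$ are independent and uniform on $M^n$. By the law of large numbers, $\E d_n(X,X')/\sqrt{nm}\to K_M$.

On Gauss space, the Maurey--Pisier inequality \cite[Theorem~2.2]{Pisier} states that
\[
\E\|f(G)-\E f(G)\|\le\frac\pi2\,\E\|\nabla f(G)G'\|
\]
for independent standard Gaussian vectors $G,G'$ in $\R^n$. Together with \eqref{eq:pietsch}, this gives the upper bound. For sharpness, define $f:\R^n\to C(S^{n-1})$ by
\[
f(x)(z)=\arcsin\frac{\langle x,z\rangle}{\sqrt{1+|x|^2}}.
\]
Then $\E f=0$ and $\|f(x)\|_\infty=\arctan|x|$. Each coordinate of $f$ is a $1$-Lipschitz function of the point $(x,1)/\sqrt{1+|x|^2}$ of $S^n$. The latter map has derivative of norm at most $(1+|x|^2)^{-1/2}$, so
\[
\pi_2(\nabla f(x))\le\sqrt{\frac n{1+|x|^2}}.
\]
As $n\to\infty$, we have $\E\arctan|G|\to\pi/2$, while $\E\pi_2(\nabla f)\le\sqrt{n/(n-2)}\to1$.
\end{proof}

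For a Poisson process $\eta$ with finite intensity $\sigma$ on a standard Borel space $S$, write
\[
\Gamma_\sigma F(\eta)=\frac12\int\bigl(F(\eta+\delta_y)-F(\eta)\bigr)^2\dd\sigma(y)
+\frac12\int\bigl(F(\eta-\delta_y)-F(\eta)\bigr)^2\dd\eta(y).
\]
Counting measure on a finite set gives the product Poisson spaces of \cite{HW}, with the same normalization.

\begin{corollary}[Real functions]\label{cor:real}
For integrable real functions $f$ on a product space and $F$ on Poisson space,
\[
\E|f-\E f|\le K_\infty\,\E\sqrt{\Gamma f},\qquad
\E|F-\E F|\le K_\infty\,\E\sqrt{\Gamma_\sigma F}.
\]
\end{corollary}

\begin{proof}
Truncation does not increase $\Gamma$ or $\Gamma_\sigma$, so we may assume that $f$ and $F$ are bounded. The first inequality is then Corollary~\ref{cor:product} with $\cX=\R$.

For the second, let $n>\sigma(S)$. Let $X_1,\dots,X_n$ be independent points of $S\cup\{*\}$ with law $\sigma/n+(1-\sigma(S)/n)\delta_*$. Put $\eta_n=\sum_{X_i\ne*}\delta_{X_i}$ and $f=F(\eta_n)$. Resampling one coordinate can add, remove, or move a point. Therefore
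\[
\Gamma f\le\Gamma_\sigma F(\eta_n)+\frac2n\|F\|_\infty^2\,\sigma(S)\,\eta_n(S).
\]
The law of $\eta_n$ converges to that of $\eta$ in total variation. Also $\E\eta_n(S)=\sigma(S)$ and $\Gamma_\sigma F(\eta_n)\le2\|F\|_\infty^2(\sigma(S)+\eta_n(S))$, so the variables $\sqrt{\Gamma_\sigma F(\eta_n)}$ are bounded in $L^2$. We may thus let $n\to\infty$ in the first inequality.
\end{proof}

On the matrix algebra $M_d^{\otimes n}$, let $\tau$ be the normalized trace, and let $\|\cdot\|_1,\|\cdot\|_2$ be the associated Schatten norms. Let $\tau_i$ be the conditional expectation that traces out the $i$-th factor. The depolarizing generator and its carr\'e du champ are
\[
\mathcal L=\sum_{i=1}^n(\tau_i-\mathrm{id}),\qquad
\Gamma(A)=\frac12\bigl(\mathcal L(A^*A)-A^*\mathcal LA-(\mathcal LA)^*A\bigr).
\]

\begin{corollary}[Qudits]\label{cor:quantum}
For every $d\ge2$, $n\ge1$, and $A\in M_d^{\otimes n}$,
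\[
\|A-\tau(A)I\|_1\le K_{d^2}\,\|\Gamma(A)^{1/2}\|_1.
\]
\end{corollary}

\begin{proof}
We use the transference argument of \cite[Section~3]{FG}. Let $(W_g)_{g\in\mathbb Z_d^2}$ be the Weyl unitaries, and let $W_g^{(i)}$ act on the $i$-th factor. Conjugation by them is an action of $\mathbb Z_d^2$, whose average is $\tau_i$. Put
\[
A_{i,g}=\frac{W_g^{(i)}AW_g^{(i)*}-A}{\sqrt{2d^2}},\qquad R=\Gamma(A)^{1/2}.
\]
Expanding the squares gives $\sum_{i,g}A_{i,g}^*A_{i,g}=R^2$. In particular, every $A_{i,g}$ vanishes on $\ker R$. Taking inverses on the range of $R$, H\"older's inequality gives
\[
\Bigl\|\sum_{i,g}w_{i,g}A_{i,g}\Bigr\|_1^2\le\tau(R)\,\Bigl\|\sum_{i,g}w_{i,g}A_{i,g}R^{-1/2}\Bigr\|_2^2.
\]
The right side is a quadratic form in the real vector $w$ with trace $\tau(R)^2$.

Now let $f(x)=W_xAW_x^*$ for $x\in(\mathbb Z_d^2)^n$, where $W_x=\bigotimes_iW_{x_i}$. The components of $\nabla f(x)$ are $W_xA_{i,g}W_x^*$, so $\pi_2(\nabla f(x))\le\tau(R)$ by \eqref{eq:pietsch}. Moreover, $\|f(x)-\E f\|_1=\|A-\tau(A)I\|_1$ for every $x$. Apply Corollary~\ref{cor:product} with $N=d^2$.
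\end{proof}

\end{document}
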